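\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\wot}{\,\overline{\otimes}\,}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sa}{\mathsf{a}}
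\newcommand{\sg}{\mathsf{c}}

\begin{document}

\title{Idempotent states on $q$-deformations of compact and complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Idempotent states on the Drinfeld--Jimbo deformation $G_q$ ($0<q<1$) of an arbitrary compact connected Lie group are classified, and are all shown to be Haar states of closed quantum subgroups. This is deduced from the fact that every random walk on $G_q$ approaches, in norm and exponentially fast, one driven by a probability measure on the maximal torus. The complex semisimple quantum group containing $G_q$ as an open quantum subgroup is proved to carry no further idempotent states.
\end{abstract}

\maketitle

A probability measure on a compact group which equals its own convolution square is the Haar measure of a closed subgroup. This theorem of Kawada and It\^o \cite{KI} lies at the base of probability theory on groups, since it identifies all possible limits of random walks. On a quantum group the corresponding objects are the \emph{idempotent states}. They arise as Ces\`aro limits of convolution powers, and they parametrize the quantum homogeneous spaces which admit an invariant conditional expectation (\cite{FS}, \cite{SS}). The Kawada--It\^o theorem, however, does not survive quantization: Pal \cite{Pal} found idempotent states on a finite quantum group which are not Haar states of quantum subgroups.

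This raises the problem of deciding whether the theorem holds for the principal examples of the theory, the $q$-deformations $G_q$ of compact Lie groups. Franz, Skalski and Tomatsu \cite{FST} proved that it does for $SU_q(2)$, $SO_q(3)$ and $U_q(2)$. For general $G_q$ the closed quantum subgroups are known, and Tomatsu \cite{Tom} showed that a homogeneous space with expectation comes from one of them exactly when it has an additional property, called coaction symmetry. To the best of our knowledge it has remained open whether there are other idempotent states in higher rank, already for $SU_q(3)$.

Here we settle the problem for every compact connected Lie group $G$ and all $0<q<1$. Each idempotent state on $G_q$ is the Haar state of a closed quantum subgroup, and these states are indexed by pairs consisting of a set $S$ of simple roots and a closed subgroup of the maximal torus $T$ containing the coroot circles of $S$ (Theorem \ref{thm:KI}). In fact we prove a stronger statement, which is false for $q=1$. For \emph{every} state $\mu$ on $\C(G_q)$ there are a set $S$, a probability measure $m$ on $T$, and constants $C>0$ and $\vartheta<1$ such that
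\[
\|\mu^{*n}-h_S*m^{*n}\|\le C\vartheta^n,\qquad n\ge 1,
\]
where $h_S$ is the Haar state of the semisimple quantum subgroup given by $S$ (Theorem \ref{thm:walk}). We then pass to the non-compact setting and show that all idempotent states on a complex semisimple quantum group, for instance on the quantum Lorentz group, live on its compact form (Theorem \ref{thm:complex}). Negative parameters, which are allowed in \cite{FST}, and cocycle twists of $G_q$ are not treated.

Our approach comes from the theory of open quantum subgroups due to Kalantar, Kasprzak and Skalski \cite{KKS}. There openness is expressed by absolute continuity with respect to the Haar measure, it is encoded by a group-like projection, and it forces the homogeneous space to be discrete, or finite in the compact case. (For an extension to normal idempotent states see \cite{KS}.) We show that after finitely many steps a random walk on $G_q$ always acquires a component which is absolutely continuous along one of the standard semisimple quantum subgroups. Any obstruction to mixing would then produce a finite homogeneous space, and this is excluded by connectedness. In the complex case the group-like projection of the open subgroup $G_q$ is used to cut an idempotent state down to $G_q$, and a maximum principle on the discrete homogeneous space shows that nothing was lost. The other main ingredient is Soibelman's description of the representations of $\C(G_q)$ \cite{Soi}.

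The material is arranged as follows. Section 1 fixes the notation and states the results we quote. Section 2 deals with normal states and the consequences of connectedness. In Section 3 we describe how convolution acts on the quantum Bruhat cells. Section 4 contains the estimate for convolution powers, and Section 5 the classification of idempotent states on $G_q$. Complex quantum groups are the subject of Section 6.

\section{Notation and preliminaries}

Scalar products are linear in the second variable, $\ot$ denotes the minimal tensor product of $\C^*$-algebras, and we use the leg notation. Representations of $\C^*$-algebras are non-degenerate and act on separable Hilbert spaces. We write $\cong$ for unitary equivalence and $\approx$ for quasi-equivalence. A state is \emph{normal for} a representation $\pi$ if it is the composition of $\pi$ with a normal state of the von Neumann algebra generated by $\pi$.

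\subsection{Convolution on compact quantum groups}
Our reference is \cite{NTbook}. All compact quantum groups $\KK$ below are second countable and coamenable, so there is only one $\C^*$-completion $\C(\KK)$ of the Hopf $*$-algebra $\Pol(\KK)$. The space $\M(\KK)=\C(\KK)^*$ is a Banach algebra for the product $\mu*\mu'=(\mu\ot\mu')\circ\Delta$, with the counit $\varepsilon$ as its unit. It contains the predual $L^1(\KK)$ of $L^\infty(\KK)$ as an ideal. A state $\varphi$ is \emph{idempotent} if $\varphi*\varphi=\varphi$. Functionals on a closed quantum subgroup, and representations of its $\C^*$-algebra, are pulled back to $\C(\KK)$ without change of notation.

For a finite dimensional unitary representation $U^V\in\B(V)\ot\Pol(\KK)$ put
\[
c_{\zeta,\xi}=(\langle\zeta,\,\cdot\,\xi\rangle\ot\id)(U^V),\qquad \hh\mu(V)=(\id\ot\mu)(U^V).
\]
The tensor product of representations is $U^{V\ot V'}=U^V_{13}U^{V'}_{23}$. The map $\mu\mapsto\hh\mu(V)$ is a contractive homomorphism. The functionals whose Fourier transform vanishes at all but finitely many irreducible $V$ form a dense subspace of $L^1(\KK)$. Hence
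\begin{equation}\label{RL}
\|\hh\omega(V)\|\longrightarrow0\quad\text{as $V\to\infty$ in $\mathrm{Irr}(\KK)$},\qquad \omega\in L^1(\KK).
\end{equation}
For $\kappa\in\mathrm{Irr}(\KK)$ let $e_\kappa\in L^1(\KK)$ be the central idempotent of $\M(\KK)$ whose Fourier transform is the identity at $\kappa$ and zero elsewhere. For trivial $\kappa$ this is the Haar state.

If $\pi,\pi'$ are representations of $\C(\KK)$, we put $\pi\bt\pi'=(\pi\ot\pi')\circ\Delta$. This operation respects quasi-equivalence. If $\mu$ is normal for $\pi$ and $\mu'$ is normal for $\pi'$, then $\mu*\mu'$ is normal for $\pi\bt\pi'$. Let $\reg_\KK$ be the GNS representation of the Haar state. By Fell absorption, $\pi\bt\reg_\KK$ is a multiple of $\reg_\KK$.

\subsection{Open quantum subgroups}
For locally compact quantum groups we refer to \cite{KV}. We shall use the following facts.

\begin{theorem}[{\cite[2.7, 2.8, 4.3, 4.4, 6.3]{KKS}}]\label{thm:KKS}
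Open quantum subgroups $\HH$ of a locally compact quantum group $\DD$ correspond to the non-zero central projections $P\in L^\infty(\DD)$ satisfying
\begin{equation}\label{grouplike}
\Delta(P)(1\ot P)=P\ot P=\Delta(P)(P\ot1),
\end{equation}
by $L^\infty(\HH)=PL^\infty(\DD)$. The Haar weights of $\HH$ are restrictions of those of $\DD$, and $\HH$ is compact if and only if $P\in\C_0(\DD)$. A closed quantum subgroup of a compact quantum group is open if and only if the algebra of functions on its homogeneous space is finite dimensional.
\end{theorem}

The projection $P$ is called the \emph{support} of $\HH$.

\subsection{The quantum groups $G_q$ and their quantum subgroups}\label{sub:Gq}
Let $G$ be a compact connected Lie group with maximal torus $T$, character lattice $X$, dominant weights $X^+$, simple roots $(\alpha_i)_{i\in I}$ and Cartan matrix $(a_{ij})$. The Weyl group $W$ has simple reflections $s_i$ and length function $\ell$. Fix numbers $q_i\in(0,1)$ with $q_i^{a_{ij}}=q_j^{a_{ji}}$. This covers the usual choice $q_i=q^{d_i}$, and also allows different parameters on different simple factors.

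The quantized enveloping algebra has generators $E_i,F_i,K_i^{\pm1}$, with $\hh\Delta(E_i)=E_i\ot1+K_i\ot E_i$. A \emph{module} will mean a finite dimensional unitary module graded by $X$, in which $K_i$ acts on vectors of weight $\chi$ as $q_i^{\langle\chi,\alpha_i^\vee\rangle}$. The modules are the representations of a coamenable compact quantum group $\GG=G_q$ (see \cite[Chapter 2]{NTbook}). The irreducible ones are the highest weight modules $V_\lambda$, $\lambda\in X^+$. The torus $T$ is a closed subgroup of $\GG$, and $\delta_t$ denotes the character of $\C(\GG)$ given by $t\in T$.

For $S\subset I$ let $W_S$ be the subgroup generated by the $s_i$, $i\in S$, and let $w_S$ be its longest element. Let $T_S$ be the torus generated by the circles $T_i=\alpha_i^\vee(\TT)$, $i\in S$. Given a closed subgroup $L$ with $T_S\subset L\subset T$, restrict $\Pol(\GG)$ to the Hopf $*$-algebra generated by $L$ and $E_i,F_i,K_i^{\pm1}$, $i\in S$. This defines a closed quantum subgroup $\HH_{S,L}$ (cf.\ \cite{Tom}, \cite{NT}), whose Haar state we denote by $h_{S,L}$. The operator $\hh h_{S,L}(V)$ is the orthogonal projection onto the vectors fixed by $L$ and killed by all $E_i,F_i$, $i\in S$. We abbreviate
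\[
\KK_S=\HH_{S,T_S},\qquad h_S=h_{S,T_S},\qquad \reg_S=\reg_{\KK_S}.
\]
The range of $\hh h_S(V)$ is $T$-invariant. So $h_S$ commutes with all measures on $T$, and $h_{S,L}=h_S*m_L$, where $m_L$ is the Haar measure of $L$.

We say that $G$ has \emph{product form} if it is the direct product of a simply connected semisimple group and a torus. Every $G$ has a finite cover of product form. If $G$ has product form, $\KK_S$ is the deformation of the simply connected group with Dynkin diagram $S$.

\subsection{Representations of $\C(\GG)$}
The algebra $\C(SU_q(2))$ has generators $\sa,\sg$, with $\sg$ normal and
\[
\Delta(\sa)=\sa\ot\sa-q\,\sg^*\ot\sg,\qquad\Delta(\sg)=\sg\ot\sa+\sa^*\ot\sg.
\]
It acts on $\ell^2(\mathbb Z_+)$ by $\sa e_n=\sqrt{1-q^{2n}}\,e_{n-1}$ and $\sg e_n=q^ne_n$. Assume that $G$ has product form. Pulling back this representation from $\KK_{\{i\}}=SU_{q_i}(2)$ gives a representation $\pi_i$ of $\C(\GG)$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ put $\pi_w=\pi_{i_1}\bt\cdots\bt\pi_{i_l}$, acting on a Hilbert space $H_w$. For $w=e$ put $\pi_e=\varepsilon$.

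\begin{theorem}[\cite{Soi}; see also \cite{NT}]\label{thm:Soi}
Up to unitary equivalence $\pi_w$ does not depend on the reduced word. The algebra $\C(\GG)$ is of type I, and the representations $\pi_w\bt\delta_t$ ($w\in W$, $t\in T$) are irreducible, pairwise inequivalent, and exhaust its spectrum.
\end{theorem}

By the decomposition theory of type I algebras \cite[8.6.6]{Dix}, every representation $\pi$ of $\C(\GG)$ therefore satisfies
\begin{equation}\label{dec}
\pi\approx\bigoplus_{w\in W}\pi_w\bt\rho_w,\qquad \pi(\C(\GG))''\cong\bigoplus_{w\in W}\B(H_w)\wot L^\infty(T,m_w).
\end{equation}
Here $\rho_w$ is the multiplication representation of $\C(T)$ on $L^2(T,m_w)$, and the classes of the (possibly zero) measures $m_w$ are determined by $\pi$.

\begin{definition}
A representation \emph{belongs to the cell} $w$ if $m_{w'}=0$ for all $w'\ne w$. A state belongs to the cell $w$ if its GNS representation does.
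\end{definition}

Thus every state is, in a unique way, a convex combination of states belonging to distinct cells. Disintegration over $T$ shows that a state in the cell $w$ has the form
\begin{equation}\label{disint}
\int_T\psi_t*\delta_t\,dm(t),
\end{equation}
where $m$ is a probability measure and $(\psi_t)$ is a measurable family of states normal for $\pi_w$. If $w\in W_S$, then $\pi_w$ factors through $\C(\KK_S)$, so the $\psi_t$ are states on $\C(\KK_S)$.

\section{Normal states and connectedness}

Classically, the support of an absolutely continuous probability measure generates an open subgroup. On a connected compact group such a measure must therefore strictly contract every non-trivial irreducible representation. In this section we establish the same conclusion for $G_q$. The first half of the argument works for any compact quantum group.

\begin{lemma}\label{lem:finite}
Let $\omega$ be a normal state on $L^\infty(\KK)$, and for a representation $V$ of $\KK$ put
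\[
V^\omega=\{\xi\in V:\|\hh\omega(V)\xi\|=\|\xi\|\}.
\]
Then
\begin{enumerate}
\item $V^\omega$ is a subspace, and every intertwiner $V\to V'$ maps $V^\omega$ into $V'^{\,\omega}$;
\item $V^\omega\ot V'^{\,\omega}\subset(V\ot V')^\omega$;
\item $V^\omega=0$ for all but finitely many irreducible $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega$ as the vector state of a unit vector $\Omega\in L^2(\KK)$. The orthogonal projection of $U^V(\xi\ot\Omega)$ onto $V\ot\Omega$ is $\hh\omega(V)\xi\ot\Omega$. As $U^V$ is unitary,
\[
\xi\in V^\omega\iff U^V(\xi\ot\Omega)\in V\ot\Omega.
\]
This gives (1). It also gives (2), on applying first $U^{V'}_{23}$ and then $U^V_{13}$ to $\xi\ot\xi'\ot\Omega$. Assertion (3) follows from \eqref{RL}.
\end{proof}

In other words, the coefficients $c_{\zeta,\xi}$ with $\xi\in V^\omega$ span a finite dimensional subalgebra and left coideal of $\Pol(\KK)$. When $\omega$ is the Haar state of an open quantum subgroup, this is the algebra of functions on the finite homogeneous space of Theorem \ref{thm:KKS}.

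For $G_q$ such an algebra has to be trivial, because of the following form of connectedness. It underlies the well-known fact that $\Pol(G_q)$ is a domain (\cite[Section 9.1]{Jos}), and we include the short proof.

\begin{lemma}\label{lem:Cartan}
Let $\xi\in V_\lambda$ and $\zeta\in V_\nu$ be non-zero. Then the orthogonal projection of $\xi\ot\zeta$ onto the component $V_{\lambda+\nu}$ of $V_\lambda\ot V_\nu$ is non-zero.
\end{lemma}

\begin{proof}
Choose a total group order on $X$. The top weight component of $\xi\ot\zeta$ is the tensor product of the top components of $\xi$ and $\zeta$, and the projection preserves weights. So we may assume that $\xi$ and $\zeta$ are weight vectors.

We argue by downward induction on the height of the weight of $\xi\ot\zeta$. If both are highest weight vectors, the claim is clear. Otherwise some $E_i$ does not kill both. Let $a,b\ge0$ be maximal with $E_i^a\xi\ne0$ and $E_i^b\zeta\ne0$, so that $a+b\ge1$. By the $q$-binomial formula, whose coefficients are positive, $E_i^{a+b}(\xi\ot\zeta)$ is a non-zero multiple of $E_i^a\xi\ot E_i^b\zeta$. This vector has non-zero projection by the inductive hypothesis, and the projection commutes with $E_i$.
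\end{proof}

\begin{proposition}\label{prop:contract}
If $\omega$ is a normal state on $L^\infty(G_q)$, then $\|\hh\omega(V_\lambda)\|<1$ for all $\lambda\in X^+\setminus\{0\}$.
\end{proposition}

\begin{proof}
Otherwise $V_\lambda^\omega\ne0$. If also $V_{n\lambda}^\omega\ne0$, then Lemma \ref{lem:Cartan} and parts (1) and (2) of Lemma \ref{lem:finite} give $V_{(n+1)\lambda}^\omega\ne0$. Thus $V_{n\lambda}^\omega\neq0$ for all $n\ge1$, which contradicts part (3).
\end{proof}

In particular $G_q$ has no proper open quantum subgroup. For $SU_q(2)$ this was noted in \cite[Section 6]{KKS}.

\section{Convolution of Bruhat cells}

Throughout this section $G$ has product form. We determine the cell to which a convolution product belongs, and show that the product of two states in the cell $w_S$ is absolutely continuous along $\KK_S$. The first two lemmas are standard computations in rank one; we prove them in the form in which they will be used.

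\begin{lemma}\label{lem:comm}
Let $\rho$ be a representation of $\C(T)$, and let $s_i(\rho)$ be its push-forward by $s_i\colon T\to T$. Then $\rho\bt\pi_i\cong\pi_i\bt s_i(\rho)$.
\end{lemma}

\begin{proof}
Let $c=c_{\zeta,\xi}$, where $\zeta,\xi$ have weights $\chi,\chi'$. Then
\[
(\delta_t\bt\pi_i)(c)=\chi(t)\,\pi_i(c),\qquad(\pi_i\bt\delta_{s_i(t)})(c)=(s_i\chi')(t)\,\pi_i(c).
\]
If $\pi_i(c)\ne0$, then $\chi-\chi'\in\mathbb Z\alpha_i$, and hence $\chi-s_i\chi'=k\alpha_i$ with $k=\frac12\langle\chi+\chi',\alpha_i^\vee\rangle$. The generators $\sa,\sa^*,\sg,\sg^*$ have pairs of weights $(1,1)$, $(-1,-1)$, $(-1,1)$, $(1,-1)$. So the restriction of $c$ to $SU_{q_i}(2)$ is a combination of monomials containing $k$ more factors $\sa$ than factors $\sa^*$. Consequently $\pi_i(c)e_n\in\mathbb Ce_{n-k}$.

It follows that the unitary $D_t\colon e_n\mapsto\alpha_i(t)^ne_n$ satisfies $D_t^*(\pi_i\bt\delta_{s_i(t)})(\cdot)D_t=\delta_t\bt\pi_i$. As $D_t$ is strongly continuous in $t$, we can integrate against the spectral measure of $\rho$.
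\end{proof}

\begin{lemma}\label{lem:rankone}
We have $\pi_i\bt\pi_i\approx\pi_i\bt\reg_{T_i}$.
\end{lemma}

\begin{proof}
It suffices to treat $SU_q(2)$, with its representation $\pi$ on $\ell^2(\mathbb Z_+)$. We first show that the normal operator $R=(\pi\bt\pi)(\sg)$ is injective. If $R$ kills $\zeta=\sum\zeta_{m,n}e_m\ot e_n$, then
\[
q^m\sqrt{1-q^{2n+2}}\;\zeta_{m,n+1}+q^n\sqrt{1-q^{2m}}\;\zeta_{m-1,n}=0,\qquad m,n\ge0,
\]
the second term being absent for $m=0$. Induction on $m$ gives $\zeta_{m,n}=0$ for $n>m$. The tensor flip conjugates $R$ to $R^*$, and $\ker R=\ker R^*$, so also $\zeta_{m,n}=0$ for $m>n$. Finally, taking $n=m-1$ gives $\zeta_{m,m}=-q^{-1}\zeta_{m-1,m-1}$. Since $\zeta$ is square summable, $\zeta=0$.

The characters of $\C(SU_q(2))$ vanish on $\sg$. So by \eqref{dec} the representation $\pi\bt\pi$ is quasi-equivalent to $\int^\oplus_\TT\pi\bt\delta_y\,dm(y)$ for some non-zero measure $m$. For $z\in\TT$ let $\beta_z$ be the automorphism which fixes $\sa$ and multiplies $\sg$ by $z$. The unitary $e_m\ot e_n\mapsto z^{m-n}e_m\ot e_n$ shows that $(\pi\bt\pi)\circ\beta_z\cong\pi\bt\pi$. On the other hand $\pi\bt\delta_y\cong\pi\circ\beta_y$, so $\beta_z$ acts on the parameter $y$ by rotation. The class of $m$ is therefore invariant under all rotations, and so it is the Lebesgue class.
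\end{proof}

Recall the Demazure product on $W$. One puts $w\star s_i=ws_i$ if $\ell(ws_i)>\ell(w)$, and $w\star s_i=w$ otherwise. Then $w\star w'$ is obtained by applying successively the letters of a reduced word for $w'$. Two properties are immediate from this description:
\begin{itemize}
\item[(D1)] $w\star w'\in W_S$ if and only if $w,w'\in W_S$;
\item[(D2)] if $\ell(ws_i)>\ell(w)$ and $s_i$ occurs in a reduced word for $w'$, then $\ell(w\star w')>\ell(w)$.
\end{itemize}

\begin{proposition}\label{prop:cells}
\leavevmode
\begin{enumerate}
\item If representations $\pi$ and $\pi'$ belong to the cells $w$ and $w'$, then $\pi\bt\pi'$ belongs to the cell $w\star w'$. The same holds for states and their convolution product.
\item For every $S\subset I$ we have $\pi_{w_S}\bt\pi_{w_S}\approx\pi_{w_S}\bt\reg_{T_S}\approx\reg_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\ell(ws_i)>\ell(w)$, then $\pi_w\bt\pi_i\cong\pi_{ws_i}$. Otherwise $\pi_w\cong\pi_{ws_i}\bt\pi_i$, and Lemma \ref{lem:rankone} gives
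\begin{equation}\label{descent}
\pi_w\bt\pi_i\approx\pi_w\bt\reg_{T_i}.
\end{equation}
Together with Lemma \ref{lem:comm}, this shows in both cases that $\pi_w\bt\rho\bt\pi_i\approx\pi_{w\star s_i}\bt\rho'$ for some representation $\rho'$ of $\C(T)$. Iteration along a reduced word for $w'$ proves (1).

For subtori $T',T''$ of $T$ we have $\reg_{T'}\bt\reg_{T''}\approx\reg_{T'T''}$. Also $T_i\,s_i(T')=T_iT'$, because $s_i(t)\in tT_i$. Hence Lemma \ref{lem:comm} and \eqref{descent} yield
\begin{equation}\label{torus}
\pi_{w_S}\bt\reg_{T'}\bt\pi_i\approx\pi_{w_S}\bt\reg_{T_iT'},\qquad i\in S.
\end{equation}
A reduced word for $w_S$ contains every $s_i$ with $i\in S$. Starting with the trivial torus and running through such a word, we obtain the first equivalence in (2).

Put $\Lambda=\pi_{w_S}\bt\reg_{T_S}$. By \eqref{torus}, $\Lambda\bt\pi_i\approx\Lambda$ for $i\in S$. Clearly also $\Lambda\bt\rho\approx\Lambda$ for every non-zero representation $\rho$ of $\C(T_S)$. Applying \eqref{dec} to the quantum group $\KK_S$, we get $\Lambda\bt\reg_S\approx\Lambda$. But $\Lambda$ factors through $\C(\KK_S)$, so $\Lambda\bt\reg_S\approx\reg_S$ by Fell absorption.
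\end{proof}

The equivalence $\pi_{w_S}\bt\reg_{T_S}\approx\reg_S$ also follows from the formula for the Haar state due to Reshetikhin and Yakimov \cite{RY}.

\begin{corollary}\label{cor:ac}
The convolution product of two states in the cell $w_S$ has the form \eqref{disint}, where $(\psi_t)$ is a Bochner measurable family of states in $L^1(\KK_S)$.
\end{corollary}

\begin{proof}
The product is normal for a representation $\pi_{w_S}\bt\rho_1\bt\pi_{w_S}\bt\rho_2$. By Lemma \ref{lem:comm} and Proposition \ref{prop:cells}(2), this is quasi-equivalent to $\reg_S\bt\rho$, where $\rho$ is the multiplication representation of $\C(T)$ on some $L^2(T,m)$. So the product comes from a normal state on $L^\infty(\KK_S)\wot L^\infty(T,m)$. The predual of this algebra is $L^1(T,m;L^1(\KK_S))$.
\end{proof}

\section{Convolution powers}

On a classical compact connected group of positive dimension, the convolution powers of a finitely supported measure stay at distance $2$ from the Haar measure. The next theorem shows that after deformation this behaviour persists only in the directions of the torus.

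\begin{theorem}\label{thm:walk}
Let $G$ be a compact connected Lie group and let $\mu$ be a state on $\C(G_q)$. There exist $S\subset I$, a probability measure $m$ on $T$, and constants $C>0$ and $0<\vartheta<1$ such that $\mu$ factors through $\C(\HH_{S,T})$ and
\[
\|\mu^{*n}-h_S*m^{*n}\|\le C\vartheta^n,\qquad n\ge1.
\]
\end{theorem}

\begin{proof}
Let $\widetilde G$ be a finite cover of $G$ of product form. Then $\C(G_q)\subset\C(\widetilde G_q)$, and $\mu$ extends to a state on the larger algebra. Restriction is a contractive homomorphism $\M(\widetilde G_q)\to\M(G_q)$. It sends $h_S$ to $h_S$, and it is compatible with the tori and with the subgroups $\HH_{S,T}$. So we may assume that $G$ has product form.

\emph{Step 1: the choice of $S$ and $m$.} Write $\mu=\sum_{w\in A}p_w\mu_w$, where $A\subset W$, $p_w>0$ and $\mu_w$ is a state in the cell $w$. Let $S$ be the set of those $i$ for which $s_i$ occurs in a reduced word of some $w\in A$. Then $A\subset W_S$. By \eqref{disint}, $\mu$ factors through $\C(\HH_{S,T})$ and $h_S*\mu=h_S*m$ for some probability measure $m$ on $T$. Since $h_S$ commutes with $m$, we get
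\[
h_S*\mu^{*n}=h_S*m^{*n},\qquad n\geq 1.
\]
If $S$ is empty, then $\mu=m$ and we are done. Assume therefore that $S\neq\emptyset$. It suffices to find one power $\theta=\mu^{*N}$ for which $\|(\varepsilon-h_S)*\theta^{*n}\|$ decays exponentially.

\emph{Step 2: an absolutely continuous component.} If $w\in W_S$ and $w\ne w_S$, then $\ell(ws_i)>\ell(w)$ for some $i\in S$. By (D1) and (D2) we can thus find $w_1,\dots,w_k\in A$ with $w_1\star\cdots\star w_k=w_S$. Put $\theta=\mu^{*2k}$. By Proposition \ref{prop:cells}(1), $\theta$ is a convex combination of states in cells from $W_S$. One of them, occurring with a weight $p>0$, is
\[
(\mu_{w_1}*\cdots*\mu_{w_k})^{*2},
\]
and Corollary \ref{cor:ac} applies to it.

Let $Z_S=\{t\in T:\alpha_i(t)=1\text{ for all }i\in S\}$. Elements of $Z_S$ commute with $E_i,F_i,K_i$ ($i\in S$) in every module. Hence $\delta_z$ commutes with $\M(\KK_S)$ for $z\in Z_S$. The roots $\alpha_i$, $i\in S$, map $T_S$ onto $\TT^S$, so $T=T_SZ_S$. In \eqref{disint} we may therefore factor $t$ in a Borel way and absorb its $T_S$-component into $\psi_t$. Altogether we obtain a probability space $(Y,\mathbf P)$ and a decomposition
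\begin{equation}\label{theta}
\theta=\int_Y\psi_y*\delta_{z(y)}\,d\mathbf P(y),
\end{equation}
where $z\colon Y\to Z_S$ is measurable and $(\psi_y)$ is a weak$^*$ measurable family of states on $\C(\KK_S)$. Moreover, on a subset $Y_0$ of measure $p$ the map $y\mapsto\psi_y$ is Bochner measurable with values in $L^1(\KK_S)$. Note that the idempotents $e_\kappa$, $\kappa\in\mathrm{Irr}(\KK_S)$, commute with every integral of the form \eqref{theta}.

\emph{Step 3: all but finitely many representations.} Choose a simple function $y\mapsto\psi'_y\in L^1(\KK_S)$ on $Y_0$, whose values have finitely supported Fourier transforms, such that
\[
\int_{Y_0}\|\psi_y-\psi_y'\|\,d\mathbf P(y)\le p/2.
\]
Let $F\subset\mathrm{Irr}(\KK_S)$ be a finite set containing all these supports and the trivial representation. Put
\[
f=\varepsilon-\sum_{\kappa\in F}e_\kappa,\qquad\theta'=\theta-\int_{Y_0}\psi'_y*\delta_{z(y)}\,d\mathbf P(y).
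\]
Then $\|\theta'\|\le1-p/2$. The idempotent $f$ commutes with $\theta$ and $\theta'$, and $f*\theta=f*\theta'$. Thus
\begin{equation}\label{high}
\|f*\theta^{*n}\|=\|f*\theta'^{\,*n}\|\le\|f\|\,(1-p/2)^n.
\end{equation}

\emph{Step 4: the remaining representations.} Let $\kappa\in F$ be non-trivial. By Proposition \ref{prop:contract}, applied to $\KK_S$, we have $\|\hh\psi_y(\kappa)\|<1$ for $y\in Y_0$. Hence
\[
\vartheta_\kappa:=\int_Y\|\hh\psi_y(\kappa)\|\,d\mathbf P(y)<1.
\]
The algebra $e_\kappa*\M(\KK_S)$ is finite dimensional, so there is $C_\kappa$ with $\|e_\kappa*\psi\|\le C_\kappa\|\hh\psi(\kappa)\|$ for all $\psi\in\M(\KK_S)$. Expanding the power of \eqref{theta} and moving the $\delta_{z(y)}$ to the right, we obtain
\begin{equation}\label{low}
\|e_\kappa*\theta^{*n}\|\le\int_{Y^n}\|e_\kappa*\psi_{y_1}*\cdots*\psi_{y_n}\|\,d\mathbf P^{\ot n}\le C_\kappa\vartheta_\kappa^n.
\end{equation}
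Finally, $\varepsilon-h_S$ is the sum of $f$ and of the $e_\kappa$ with $\kappa\in F$ non-trivial. So \eqref{high} and \eqref{low} give the required decay.
\end{proof}

When $G$ is semisimple, $h_I$ is the Haar state $h$ of $G_q$, and the theorem takes the following form.

\begin{corollary}
Let $G$ be semisimple, and let $\mu$ be a state on $\C(G_q)$ which does not factor through $\C(\HH_{S,T})$ for any proper subset $S$ of $I$. Then $\|\mu^{*n}-h\|\to0$ exponentially fast.
\end{corollary}

No aperiodicity or regularity assumption on $\mu$ is needed here.

\section{Idempotent states are Haar states}

We can now prove the Kawada--It\^o theorem for $q$-deformations.

\begin{theorem}\label{thm:KI}
Let $G$ be a compact connected Lie group. The map $(S,L)\mapsto h_{S,L}$ is a bijection from the set of pairs consisting of a subset $S\subset I$ and a closed subgroup $T_S\subset L\subset T$ onto the set of idempotent states on $\C(G_q)$. In particular every idempotent state on $\C(G_q)$ is the Haar state of a closed quantum subgroup.
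\end{theorem}

\begin{proof}
Let $\varphi$ be an idempotent state. Since $\varphi^{*n}=\varphi$, Theorem \ref{thm:walk} gives $S$ and $m$ such that $h_S*m^{*n}\to\varphi$. Let $L_0$ be the closed subgroup of $T$ generated by the support of $m$. A character $\chi\in X$ satisfies $\int\chi\,dm=1$ exactly when it is trivial on $L_0$. So the Ces\`aro means of $(m^{*n})$ converge weak$^*$ to $m_{L_0}$. With $L=T_SL_0$ we get
\[
\varphi=h_S*m_{L_0}=h_S*m_L=h_{S,L}.
\]

It remains to recover $(S,L)$ from $h_{S,L}$. Choose $\nu\in X^+$ such that $\langle\nu,\alpha_i^\vee\rangle=0$ precisely for $i\in S$. Let $\chi\in X$ be trivial on $L$. For large $n\ge1$ the weight $\chi+n\nu$ is dominant. Let $v_\chi$ be the tensor product of a highest weight vector of $V_{\chi+n\nu}$ and a lowest weight vector of the module dual to $V_{n\nu}$. It has weight $\chi$ and is killed by $E_i,F_i$ for $i\in S$, so it is fixed by $\hh h_{S,L}$. On the other hand $E_jv_\chi\ne0$ for $j\notin S$.

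Thus $S$ consists of those $j$ for which $E_j$ kills the ranges of all the projections $\hh h_{S,L}(V)$. The weights occurring in these ranges form exactly the annihilator of $L$.
\end{proof}

For a compact quantum group, the map $\varphi\mapsto\{x:(\id\ot\varphi)\Delta(x)=x\}$ is a bijection from idempotent states onto those von Neumann subalgebras which are left coideals and admit a conditional expectation preserving the Haar state (\cite{FS}, \cite{SS}). By Takesaki's theorem, the latter condition means invariance under the modular group. This gives the following corollary.

\begin{corollary}
Let $\mathsf N\subset L^\infty(G_q)$ be a von Neumann subalgebra with $\Delta(\mathsf N)\subset L^\infty(G_q)\wot\mathsf N$. Then $\mathsf N$ is invariant under the modular group of the Haar state if and only if $\mathsf N=L^\infty(G_q/\HH_{S,L})$ for some pair $(S,L)$.
\end{corollary}

So for $G_q$ the coaction symmetry in the characterization of coideals of quotient type in \cite{Tom} is automatic.

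\section{Complex quantum groups}

If $H$ is a compact open subgroup of a locally compact group, then every compact subgroup meets $H$ in a set of positive Haar measure. We begin with a version of this fact for idempotent states. The absorption argument in its proof is the one used by Van Daele \cite{VD} in the construction of the Haar state.

\begin{lemma}\label{lem:cut}
Let $\DD$ be a coamenable locally compact quantum group with a compact open quantum subgroup $\HH$ of support $P$. Let $\varphi$ be an idempotent state on $\C_0(\DD)$, and put $E=(\id\ot\varphi)\circ\Delta$. Then $E(P)\ne0$ and $\varphi(P)>0$. Moreover $\varphi_0=\varphi(P\,\cdot\,)/\varphi(P)$ is an idempotent state on $\C(\HH)$, and $\varphi_0*\varphi=\varphi$.
\end{lemma}

\begin{proof}
The map $E$ is an idempotent completely positive contraction of $\C_0(\DD)$ which preserves the right Haar weight $\Psi$. By the Kadison--Schwarz inequality it induces a contractive idempotent, hence an orthogonal projection, on the GNS space of $\Psi$. By Theorem \ref{thm:KKS}, $P\in\C_0(\DD)$ and $0<\Psi(P)<\infty$. So $\Psi(E(P))=\Psi(P)>0$, and in particular $E(P)\ne0$. From \eqref{grouplike} we get $PE(P)=\varphi(P)P$. Therefore
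\[
\varphi(P)\Psi(P)=\Psi(PE(P))=\Psi(E(P)^2)>0.
\]

For $a\in\C_0(\DD)$ put $y=E(a)$ and $Q=\Delta(y)-y\ot1$. Since $\varphi*\varphi=\varphi$ and $E(y)=y$,
\[
(\varphi\ot\varphi)(Q^*Q)=2\varphi(y^*y)-2\operatorname{Re}\varphi(y^*E(y))=0.
\]
As $P$ is central, $\varphi_0\le\varphi/\varphi(P)$. The Cauchy--Schwarz inequality then gives $(\varphi\ot\varphi_0)((b\ot1)Q)=0$ for all $b\in\C_0(\DD)$, that is,
\[
\bigl(\varphi\ot(\varphi_0*\varphi-\varphi)\bigr)\bigl((b\ot1)\Delta(a)\bigr)=0.
\]
The elements $(b\ot1)\Delta(a)$ span a dense subspace of $\C_0(\DD)\ot\C_0(\DD)$, so $\varphi_0*\varphi=\varphi$. Finally, using \eqref{grouplike} once more,
\[
\varphi(Pa)=(\varphi_0\ot\varphi)\bigl((P\ot1)\Delta(P)\Delta(a)\bigr)=(\varphi_0\ot\varphi)\bigl((P\ot P)\Delta(a)\bigr)=\varphi(P)\,(\varphi_0*\varphi_0)(a).
\]
Hence $\varphi_0$ is idempotent.
\end{proof}

From now on $G$ is semisimple and simply connected, and $\GG=G_q$. Let $c_0(\hh\GG)=\bigoplus_{\lambda\in X^+}\B(V_\lambda)$, with minimal central projections $p_\lambda$, and let $U=\bigoplus_\lambda U^{V_\lambda}$. For $y\in c_0(\hh\GG)$ let $\hh\Delta(y)$ be the family of operators by which $y$ acts on the modules $V_\lambda\ot V_\nu$, and let $\hh\Delta^{\op}(y)$ be its flip. The quantum analogue of the complexification of $G$ is the double $\DD$ of $\GG$ (\cite{PW}, \cite{VY}). It is the coamenable locally compact quantum group given by
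\begin{equation}\label{double}
\C_0(\DD)=\C(\GG)\ot c_0(\hh\GG),\qquad\Delta_\DD(a\ot y)=U_{23}\,\Delta(a)_{13}\,\hh\Delta^{\op}(y)_{24}\,U_{23}^*.
\end{equation}
For $G=SU(2)$ this is the quantum Lorentz group.

The central projection $P=1\ot p_0$ satisfies \eqref{grouplike}, and it is the support of $\GG$ as a compact open quantum subgroup of $\DD$. Functions on the discrete homogeneous space $\GG\backslash\DD$ vanishing at infinity form the algebra $1\ot c_0(\hh\GG)$. If $\psi$ is a state on $\C(\GG)$, viewed as a state on $\C_0(\DD)$, and $\varphi$ is any state on $\C_0(\DD)$, then \eqref{double} gives
\begin{equation}\label{left}
(\psi*\varphi)(a\ot y)=\varphi\bigl((\psi\ot\id)\Delta(a)\ot y\bigr).
\end{equation}

\begin{theorem}\label{thm:complex}
Every idempotent state $\varphi$ on $\C_0(\DD)$ satisfies $\varphi(P)=1$. Consequently the idempotent states on $\C_0(\DD)$ are precisely the Haar states $h_{S,L}$.
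\end{theorem}

\begin{proof}
By Lemma \ref{lem:cut} and Theorem \ref{thm:KI}, $\varphi(P)>0$ and $\varphi_0=h_{S,L}$ for some pair $(S,L)$. Moreover
\begin{equation}\label{inv}
h_S*\varphi=h_S*\varphi_0*\varphi=\varphi.
\end{equation}

\emph{Step 1: the cells charged by $\varphi$.} For a representation $\sigma$ of $\C_0(\DD)$ write $\sigma|$ for the representation $a\mapsto\sigma(a\ot1)$ of $\C(\GG)$. We say that a state on $\C_0(\DD)$ with GNS representation $\sigma$ belongs to the cell $w$ if $\sigma|$ does. The central projections of $\sigma|(\C(\GG))''$ commute with $\sigma(1\ot c_0(\hh\GG))$. So, again, every state is uniquely a convex combination of states in distinct cells.

By \eqref{double}, the representation $((\sigma\ot\sigma')\circ\Delta_\DD)|$ is unitarily equivalent to $\sigma|\bt\sigma'|$, through the image of $U_{23}$. Thus Proposition \ref{prop:cells}(1) remains valid for states on $\C_0(\DD)$. Let $r$ be the total weight which $\varphi$ gives to the cells in $W_S$. By (D1), the corresponding weight of $\varphi*\varphi$ is $r^2$, so $r=r^2$. The state $\varphi_0=h_S*m_L$ belongs to the cell $w_S$ by Proposition \ref{prop:cells}(2), so $r\ge\varphi(P)>0$. Therefore $r=1$.

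\emph{Step 2: $\varphi$ is a mixture of product states.} Let $\sigma$ be the GNS representation of $\varphi$, with cyclic vector $\Omega$. By Step 1, only cells $w\in W_S$ occur in the decomposition \eqref{dec} of $\sigma|$. Let $\rho$ be the representation of $\C(T)$ in the centre of $\sigma|(\C(\GG))''$ which this decomposition provides.

For $w\in W_S$ we have $(h_S\ot\pi_w)\circ\Delta=h_S(\cdot)1$. Hence
\[
\sigma|\bigl((h_S\ot\id)\Delta(a)\bigr)=\rho(f_a),\qquad\text{where } f_a(t)=(h_S*\delta_t)(a).
\]
By \eqref{left} and \eqref{inv} we get $\varphi(a\ot y)=\langle\Omega,\rho(f_a)\sigma(1\ot y)\Omega\rangle$. Now disintegrate the state $f\ot y\mapsto\langle\Omega,\rho(f)\sigma(1\ot y)\Omega\rangle$ of $\C(T)\ot c_0(\hh\GG)$ over $T$. This yields a probability measure $m$ and a measurable family of states $\omega_t$ on $c_0(\hh\GG)$ such that
\begin{equation}\label{product}
\varphi=\int_T(h_S*\delta_t)\ot\omega_t\;dm(t).
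\end{equation}

\emph{Step 3: a maximum principle.} By \eqref{double}, the map $E$ of Lemma \ref{lem:cut} satisfies $E(1\ot y)=1\ot\Phi(y)$, where
\[
\Phi\colon c_0(\hh\GG)\to c_0(\hh\GG),\qquad\Phi(y)=(\id\ot\varphi)\bigl(U_{12}\,\hh\Delta^{\op}(y)_{13}\,U_{12}^*\bigr).
\]
The element $x=\Phi(p_0)$ is positive and non-zero, and $\Phi(x)=x$. Since $x\in c_0(\hh\GG)$, the set
\[
\Sigma=\{\nu\in X^+:\|p_\nu x\|=\|x\|\}
\]
is finite and non-empty. Choose $\nu\in\Sigma$ with $\sum_i\langle\nu,\alpha_i^\vee\rangle$ maximal, and a state $\eta$ on $\B(V_\nu)$ with $\eta(x)=\|x\|$. The state $\eta\circ\Phi$ also takes the value $\|x\|$ at $x$, so it vanishes at $p_{\nu'}$ for every $\nu'\notin\Sigma$. In particular
\begin{equation}\label{zero}
\eta(\Phi(p_{\nu+\lambda}))=0,\qquad\lambda\in X^+\setminus\{0\}.
\end{equation}

On the other hand, \eqref{product} gives
\[
\eta(\Phi(y))=\int_T(\eta_t\ot\omega_t)\bigl(\hh\Delta^{\op}(y)\bigr)\,dm(t),\qquad\eta_t(y)=\bigl(\eta\ot(h_S*\delta_t)\bigr)\bigl(U(y\ot1)U^*\bigr).
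\]
Each $\eta_t$ is a state on $\B(V_\nu)$. Suppose that $\omega_t(p_\lambda)>0$. Then $\eta_t\ot\omega_t$ dominates a positive multiple of the vector state of some elementary tensor in $V_\nu\ot V_\lambda$. By Lemma \ref{lem:Cartan} it takes a strictly positive value at $\hh\Delta^{\op}(p_{\nu+\lambda})$. So \eqref{zero} forces $\omega_t(p_\lambda)=0$ for $m$-almost all $t$, whenever $\lambda\ne0$. This means that $\varphi(P)=1$, and hence $\varphi=\varphi_0=h_{S,L}$.
\end{proof}

\begin{remark}
In particular the Haar state of every compact quantum subgroup of $\DD$ is concentrated on $G_q$. This has no classical counterpart: the complexification of a non-trivial $G$ contains a continuum of conjugates of $G$, and their Haar measures are distinct idempotents.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Dix} J.~Dixmier, \emph{$\C^*$-algebras}, North-Holland, 1977.

\bibitem{FS} U.~Franz and A.~Skalski, \emph{A new characterisation of idempotent states on finite and compact quantum groups}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 991--996.

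\bibitem{FST} U.~Franz, A.~Skalski and R.~Tomatsu, \emph{Idempotent states on compact quantum groups and their classification on $U_q(2)$, $SU_q(2)$, and $SO_q(3)$}, J. Noncommut. Geom. \textbf{7} (2013), 221--254.

\bibitem{Jos} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem{KKS} M.~Kalantar, P.~Kasprzak and A.~Skalski, \emph{Open quantum subgroups of locally compact quantum groups}, Adv. Math. \textbf{303} (2016), 322--359; arXiv:1511.03952.

\bibitem{KS} P.~Kasprzak and P.~M.~So{\l}tan, \emph{The lattice of idempotent states on a locally compact quantum group}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020), 33--53.

\bibitem{KI} Y.~Kawada and K.~It\^o, \emph{On the probability distribution on a compact group. I}, Proc. Phys.-Math. Soc. Japan (3) \textbf{22} (1940), 977--998.

\bibitem{KV} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

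\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312} (2012), 223--250.

\bibitem{NTbook} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem{Pal} A.~Pal, \emph{A counterexample on idempotent states on a compact quantum group}, Lett. Math. Phys. \textbf{37} (1996), 75--77.

\bibitem{PW} P.~Podle\'s and S.~L.~Woronowicz, \emph{Quantum deformation of Lorentz group}, Comm. Math. Phys. \textbf{130} (1990), 381--431.

\bibitem{RY} N.~Reshetikhin and M.~Yakimov, \emph{Quantum invariant measures}, Comm. Math. Phys. \textbf{224} (2001), 399--426.

\bibitem{SS} P.~Salmi and A.~Skalski, \emph{Idempotent states on locally compact quantum groups II}, Q. J. Math. \textbf{68} (2017), 421--431.

\bibitem{Soi} Ya.~S.~Soibelman, \emph{Algebra of functions on a compact quantum group and its representations}, Algebra i Analiz \textbf{2} (1990), no.~1, 190--212.

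\bibitem{Tom} R.~Tomatsu, \emph{A characterization of right coideals of quotient type and its application to classification of Poisson boundaries}, Comm. Math. Phys. \textbf{275} (2007), 271--296.

\bibitem{VD} A.~Van Daele, \emph{The Haar measure on a compact quantum group}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3125--3128.

\bibitem{VY} C.~Voigt and R.~Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. 2264, Springer, 2020.

\end{thebibliography}

\end{document}
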